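\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }
\newcommand{\separation}{\begin{center}\rule{3cm}{1pt}\end{center}}
\newcommand{\fp}{\mathop{\star}\nolimits}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\dom}{\operatorname{dom}}

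\begin{document}

\begin{center}
{\Large\bfseries A Kurosh--Higgins theorem for Borel equivalence relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Kurosh's theorem describes the subgroups of a free product of groups, and Grushko's theorem describes its generating sets. Higgins \cite{Hi} brought the two together: if a morphism $\theta:\fp_i G_i\to\fp_i B_i$ sends each $G_i$ onto $B_i$ and is surjective on a subgroup $H$, then $H=\fp_i H_i$ with $\theta(H_i)=B_i$. Braun \cite{Br} showed that this decomposition can be refined to a Kurosh decomposition. For Borel equivalence relations with countable classes, Kurosh's theorem is due to Alvarez \cite{Al}. Our main result strengthens his theorem to one of Higgins's type. It also shows that, unlike for groups, the target need not be a free product once the kernel has infinite classes.

\separation

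The target of our morphisms is a Borel groupoid $\cG$ with countably many arrows at each unit, for instance a countable group or a countable Borel equivalence relation. Subgroupoids are Borel and contain all the units. A \emph{morphism} $\theta:\cR\to\cG$ is a Borel map with $\theta(x,y)\theta(y,z)=\theta(x,z)$, and $\ker\theta$ is the set of pairs sent to units. It is \emph{class-surjective} on a subrelation $\cS$ if, for every $x$, each arrow starting at $\theta(x,x)$ equals $\theta(x,y)$ for some $y\in[x]_\cS$.

\begin{theorem}[proved in \S\ref{s:sub}]\label{main}
Let $\cR=\fp_{i\in I}\cR_i$ be a countable free product of countable Borel equivalence relations on $X$, and let $\cS$ be a subrelation. Let $\theta:\cR\to\cG$ be a morphism sending each $\cR_i$ into a subgroupoid $\cG_i$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\cG=\fp_{i\in I}\cG_i$, and $\cS$ is generated by the relations $\cS\cap\theta^{-1}(\cG_i)$;
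\item[\rm(b)] $\theta$ is class-surjective on $\cS$, and all classes of $\cS\cap\ker\theta$ are infinite.
\end{enumerate}
Then
\[
\cS=\fp_{i\in I}\cS_i,\qquad \theta(\cS_i)\subset\cG_i,\qquad
\cS_i=\Big(\fp_{k\in K(i)}\big(\cS\cap\phi_k^{-1}\cR_i\phi_k\big)\Big)\star\cT_i ,
\]
where $K(i)$ is countable, $\phi_k\in[[\cR]]$, and $\cT_i$ is treeable. For every $\cS$-class $C$, each $\cR_i$-class in $[C]_\cR$ meets $\phi_k(C)$ for exactly one $k\in K(i)$. In case {\rm(a)}, for every $i$, one of the $\phi_k$ with $k\in K(i)$ is the identity of $X$.
\end{theorem}

Alvarez's theorem is the case of (a) in which $\cG$ is the trivial group. The generation condition in (a) is necessary for the conclusion, and it holds whenever $\theta$ is class-surjective on $\cS$. Case (b) is false for groups: the subgroup $\langle ab\rangle$ of $\langle a\mid a^2\rangle\star\langle b\mid b^3\rangle$ maps onto $\mathbb Z/2\times\mathbb Z/3$ with infinite kernel, and does not split. For treeable relations we obtain a Grushko theorem (cor.~\ref{grushko}). In particular, if a treeable relation maps class-surjectively onto a countable group, and the kernel has infinite classes, then it has a treeing whose edges map to $1$ or into any prescribed symmetric generating set.

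We do not know whether class-surjectivity alone is enough in theorem~\ref{main}. When the kernel is trivial and $\cG$ is not the free product of the $\cG_i$, this is a form of the problem of finding a Borel spanning tree inside a given graphing.

\medskip

For groups, Grushko's theorem implies that a finitely generated group is a free product of freely indecomposable groups. Alvarez and Gaboriau \cite{AG} defined freely indecomposable measured relations, and used the Kurosh theorem to prove that decompositions into such factors are essentially unique. In spite of theorem~\ref{main}, these decompositions need not exist, even in finite cost.

\begin{theorem}[proved in \S\ref{s:inacc}]\label{inacc}
There is a finitely generated group $\Gamma$ such that, for every free probability measure preserving action of $\Gamma$, the orbit relation is not a countable free product of freely indecomposable relations and a treeable relation, even after discarding a null set.
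\end{theorem}

Besides \cite{Al} and the Bass--Serre theory of \cite{Al2}, the closest earlier result known to us is Gaboriau's additivity of cost under free products \cite{Ga}, a numerical form of Grushko's theorem proved by folding. Bowen \cite{Bo} constructed many class-surjective morphisms on treeable relations. The more recent papers \cite{Ts,Is,CTT} concern splittings obtained from ends, accessibility of a fixed Borel graph, and finite index extensions. As far as we know, they do not treat compatibility with a quotient.

The classical proofs of Grushko's theorem contract a tree lying in the kernel. Here the relation to be contracted need not be smooth. In case (a) we use a Borel form of Stallings's binding ties \cite{St}, and recover a free product from the possibly non-smooth limit. In case (b) we use the invariant measures of the kernel to modify a tree at sparse places.

\separation

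From now on, a \emph{relation} is a Borel equivalence relation with countable classes on a standard Borel space. A relation defined on a Borel subset is extended by equality. We write $[A]_\cR$ for the saturation of $A$, and $[[\cR]]$ for the set of Borel partial injections with graph in $\cR$. For a Borel partial map $\psi$, the relation $\psi^{-1}\cR\psi$ consists of the pairs $(x,y)$ with $(\psi x,\psi y)\in\cR$. A \emph{complete section} is a Borel set meeting every class, and a relation is \emph{aperiodic} if its classes are infinite.

Borel choices among countably many options are made by the Lusin--Novikov theorem. We also use the following standard facts \cite{KM,KST}. A subrelation of a smooth relation is smooth. An aperiodic relation has infinitely many disjoint complete sections, and a decreasing sequence of complete sections with empty intersection (\emph{markers}). A Borel graph of bounded degree has a finite Borel colouring.

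\section{Borel forests and free products}

We first describe the operations on forests that we need. We then pass from forests to free products, and introduce normal subrelations.

\subsection{Sliding edges}

\begin{definition}[Borel forest]
Let $\cP$ be a relation on $\Omega$. A Borel graph with vertex set $\Omega/\cP$ is a standard Borel space of edges, with two countable-to-one Borel maps to $\Omega$ that represent the endpoints. It is a Borel forest if it has no cycle; loops and double edges count as cycles. A set of vertices, or of pairs of vertices, is Borel if its lift to $\Omega$ is. Two forests on the same vertices are equivalent if they have the same components.
\end{definition}

\rem An \emph{arboretum} in the sense of \cite{Al} is a Borel field of countable trees with an action of a relation. If the action on edges is \emph{quasi-free}, that is, has a Borel fundamental domain, then identifying equivalent fibres gives a Borel forest. In a Borel forest one may make a Borel choice for each edge, but not in general for each vertex. A vertex that is a singleton is called a \emph{point}.

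\medskip
The first operation below is the edge sliding of \cite{Ga,MT}.

\begin{lemma}\label{moves}
Each of the following operations turns a forest into an equivalent forest.
\begin{enumerate}
\item Give each edge a rank in $\mathbb N$, and move its endpoints along paths made of edges of smaller rank.
\item Replace each member of a family of edge-disjoint subtrees by a tree with the same vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, we check by induction that the old and the new edges of rank $<n$ form equivalent forests. After their components are contracted, each new edge of rank $n$ has the same endpoints as the old one, which gives the inductive step. Operation 2 is clear for one subtree, hence for finitely many, and a path or a cycle involves only finitely many.
\end{proof}

\begin{lemma}\label{root}
Let $T$ be a Borel forest and $U$ a Borel set of vertices meeting every component. There is an equivalent Borel forest in which every edge has an endpoint in $U$, and which keeps the edges of $T$ that already had one. Any Borel set of points disjoint from $U$ can then be removed from the vertex set, so that every edge still has an endpoint in $U$ and the other vertices are connected as before.
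\end{lemma}

\begin{proof}
Let $h$ be the distance to $U$, and give the edge $\{a,b\}$ the rank $h(a)+h(b)$. If $0<h(a)\le h(b)$, move the endpoint $a$ along a shortest path to $U$. The edges of this path have rank at most $2h(a)-1$, so lemma~\ref{moves} applies. To remove a point, choose one of its edges and contract it.
\end{proof}

\subsection{Decompositions and normal subrelations}

The next statement plays the role of the desingularisations of \cite{Al}.

\begin{proposition}\label{read}
Let $F$ be a Borel forest on $X\sqcup V$, where $X$ consists of points and $V=\Omega/\cP$. Suppose that every edge and every component meets $X$, and let $\cS$ be the relation induced on $X$ by the components. Partition the edges between $X$ and $V$ into graphs of Borel partial maps $\psi_0,\psi_1,\dots$ from $X$ to $\Omega$. Restrict $\psi_k$ to the points whose image is not $\cP$-equivalent to a value of an earlier map. Then the saturations of the images of the restricted maps partition $\Omega$, and
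\[
\cS=\big(\fp_k\psi_k^{-1}\cP\psi_k\big)\star\cT .
\]
Here $\cT$ has a treeing each of whose edges either belongs to $F$ or joins two $F$-neighbours of a vertex of $V$.
\end{proposition}

\begin{proof}
At each $v\in V$ keep the edges of least index. Slide every other edge $\{x,v\}$ along a kept edge $\{v,x'\}$, so that it becomes $\{x,x'\}$. The classes of the relations $\psi_k^{-1}\cP\psi_k$ are now the sets of neighbours of the vertices of $V$. Let $\cT$ be generated by the edges inside $X$. These factors generate $\cS$. Distinct factors use disjoint sets of edges, so a reduced cycle would give a closed path without backtracking in a forest.
\end{proof}

Let $\cN$ be a common subrelation of relations $\cB_i$, $i\in I$. The \emph{incidence graph} of $(\cN;\cB_i)$ has a vertex for each $\cN$-class, and a vertex of colour $i$ for each $\cB_i$-class. An edge of colour $i$ joins each $\cN$-class to the $\cB_i$-class containing it. The relation generated by the $\cB_i$ is their amalgam $\fp_\cN\cB_i$ exactly when this graph is a forest. When $\cN$ is equality, we call it the \emph{Bass--Serre forest} of the free product.

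The following is a variant of the notion of normality in \cite{FSZ}.

\begin{definition}[Normal subrelation]\label{normal}
A subrelation $\cN$ of $\cS$ is normal if $\cS$ is covered by the graphs of countably many $\gamma_k\in[[\cS]]$ such that
\[
(x,y)\in\cN\iff(\gamma_kx,\gamma_ky)\in\cN\qquad(x,y\in\dom\gamma_k).
\]
\end{definition}

The kernel of a morphism $\theta:\cS\to\cG$ is normal. To see this, partition $\cG$ into countably many Borel sets on which source and target are injective, and take the $\gamma_k$ so that $\theta(x,\gamma_kx)$ stays in one of these sets. Normality passes to restrictions to Borel subsets. It also passes to pullbacks under countable-to-one Borel maps, since these are injective on each piece of a countable Borel partition.

\section{Normal subrelations and spanning forests}

We now construct forests whose edges belong to a prescribed set. The two subsections correspond to the two cases of theorem~\ref{main}.

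\subsection{Amalgams over a normal subrelation}\label{s:amalgam}

Let $\tS=\fp_{i\in I}\cP_i$ be a relation on $Z$, let $\cN$ be a normal subrelation, and let $\cB_i$ be subrelations containing $\cN\cup\cP_i$. Let $X\subset Z$ be a complete section of $\cN$. Put $V_i=Z/\cP_i$ and $V=\bigsqcup_iV_i$.

A pair of vertices of $X\sqcup V$ is \emph{adapted} if it is $\{x,x'\}$ with $(x,x')\in\cB_i$, or $\{x,[z]_{\cP_i}\}$ with $(x,z)\in\cB_i$, for some $i$ and some $x,x'\in X$. An \emph{adapted spanning forest} is a Borel forest on $X\sqcup V$ with adapted edges and one component for each $\tS$-class.

\begin{theorem}\label{fold}
If $\tS=\fp_\cN\cB_i$, there is an adapted spanning forest containing all the edges $\{x,[x]_{\cP_i}\}$, for $x\in X$ and $i\in I$.
\end{theorem}

Consider smooth subrelations $\cE_0\subset\cE_1\subset\cdots$ of $\cN$, where $\cE_0$ is equality. Let $\cP_i^n\subset\cB_i$ be generated by $\cP_i$ and $\cE_n$. We call $(\cE_n)$ a \emph{folding sequence} if for each $n$ there is an $i_n\in I$ with $\cE_{n+1}\subset\cP^n_{i_n}$. The unions over $n$ are denoted by $\cE_\infty$ and $\cP_i^\infty$.

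\begin{lemma}\label{exist}
If $\tS=\fp_\cN\cB_i$, there is a folding sequence such that $X$ meets every $\cE_\infty$-class.
\end{lemma}

\begin{proof}
Suppose that $\cE_n$ is given. For $i\in I$ and a Borel set $A\subset Z$, \emph{treating} $(i,A)$ means the following. Put $\cM=\cN\cap\cP_i^n$. Each $\cE_n$-class that lies in $[A]_\cM$ and misses $A$ chooses a point of $A$ in its $\cM$-class, and is merged with the $\cE_n$-class of that point. The choice is possible because $\cE_n$ is smooth, and the resulting relation $\cE_{n+1}\subset\cM$ is smooth.

Take $(\gamma_k)$ as in definition~\ref{normal}. For $m,k\in\mathbb N$ and a finite, possibly empty, word $w=j_1\dots j_r$ in $I$, define $A(m,k,w)$ as follows. It consists of the $u\in\dom\gamma_k$ such that $\gamma_ku\in X$ and one can go from $u$ to $\gamma_ku$ by successive steps in $\cP^m_{j_1},\dots,\cP^m_{j_r}$. Build the sequence by treating each pair $(i,A(m,k,w))$ at infinitely many stages $n\ge m$. Then, for each of these sets $A$ and each $i$,
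\begin{equation}\label{sat}
[A]_{\cN\cap\cP_i^\infty}=[A]_{\cE_\infty}.
\end{equation}

Suppose that the $\cE_\infty$-class of $z$ misses $X$. Take a shortest sequence $z=z_0,\dots,z_\ell$ with $z_\ell\in X\cap[z]_\cN$ and $(z_{t-1},z_t)\in\cP^\infty_{j_t}$. Then $\ell\ge1$, and consecutive indices $j_t$ differ. Since $(z_0,z_\ell)\in\cN$ and $\tS=\fp_\cN\cB_i$, some step $(z_{t-1},z_t)$ lies in $\cN$.

Choose $k$ with $\gamma_kz_t=z_\ell$, and put $w=j_{t+1}\dots j_\ell$. For large $m$ we have $z_t\in A(m,k,w)$. By \eqref{sat}, $z_{t-1}$ is $\cE_\infty$-equivalent to some $u\in A(m,k,w)$. As $(u,z_t)\in\cN$, normality gives $\gamma_ku\in X\cap[z]_\cN$. Now go from $z$ to $z_{t-1}$ as before, then to $u$, and then to $\gamma_ku$ following $w$. If $\ell=1$, then $u=\gamma_ku\in X$, against our assumption. If $\ell\ge2$, the step from $z_{t-1}$ to $u$ can be absorbed into a neighbouring step, because $\cE_\infty$ lies in every $\cP_j^\infty$. This contradicts the minimality of $\ell$.
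\end{proof}

\begin{lemma}\label{trees}
For a folding sequence, the incidence graph $\Theta_n$ of $(\cE_n;\cP_i^n)$ is a forest. For each $j\in I$ there are Borel forests $T_j^0\subset T_j^1\subset\cdots$ on $Z\sqcup V_j$ such that a component of $T_j^n$ consists of the points and the $\cP_j$-classes in one $\cP_j^n$-class.
\end{lemma}

\begin{proof}
The graph $\Theta_0$ is the Bass--Serre forest; let $T_j^0$ consist of its edges of colour $j$. Assume the lemma at stage $n$.

The $\cE_n$-classes in one $\cE_{n+1}$-class are neighbours of one vertex of colour $i_n$. Keep the edge from this vertex to one of them, and attach the others to that one instead. By lemma~\ref{moves}(2) we still have a forest. Contracting the new edges gives a forest $\Theta'$ whose uncoloured vertices are the $\cE_{n+1}$-classes. For $j\ne i_n$, the components of its edges of colour $j$ correspond to the $\cP_j^{n+1}$-classes. Replace each of these components by a star centred at a vertex of colour $j$, and delete its other vertices of colour $j$, which are now leaves. The resulting forest is $\Theta_{n+1}$.

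By smoothness, choose a base point in each $\cE_{n+1}$-class and join it to one point of each other $\cE_n$-class inside it. Let $D_n$ be this Borel set of edges. For $j\ne i_n$, the graph that $D_n$ defines on the $\cP_j^n$-classes is a contraction of the part of $\Theta'$ of colour $j$, so it is acyclic. Put $T_j^{n+1}=T_j^n\cup D_n$ for $j\ne i_n$, and $T_{i_n}^{n+1}=T_{i_n}^n$.
\end{proof}

The relation $\cE_\infty|X$ need not be smooth, so we cannot contract it. Instead we record, stage by stage, the new connections that appear on $X$.

\begin{proof}[Proof of theorem~\ref{fold}]
Take the sequence of lemma~\ref{exist}. Between $\cE_n$ and $\cE_{n+1}$, insert the relation generated by $\cE_n$ and $\cE_{n+1}|X$. We get a folding sequence in which each step is of one of two kinds: either it merges only classes that meet $X$, or it leaves the restriction to $X$ unchanged.

An \emph{$n$-block of colour $j$} is the trace on $X\sqcup V_j$ of a component of $T_j^n$ that meets $X$. We construct Borel forests $F_0\subset F_1\subset\cdots$ on $X\sqcup V$, with adapted edges, such that two distinct vertices are connected in $F_n$ exactly when a chain of overlapping $n$-blocks joins them. Let $F_0$ consist of the edges $\{x,[x]_{\cP_i}\}$.

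At a step of the first kind, each new block is a union of old blocks linked through $\cE_{n+1}$-equivalent points of $X$. Two such points already lie in one $n$-block of colour $i_n$. So we take $F_{n+1}=F_n$.

Consider a step of the second kind, and fix $j$. In the components of $T_j^{n+1}$ that meet $X$, contract each component of $T_j^n$ that meets $X$. Apply lemma~\ref{root}, with $U$ the set of contracted vertices, and remove the remaining points of $Z$. We obtain a Borel set $C_j$ of edges. In each $(n+1)$-block of colour $j$, these edges form a tree whose vertices are the $n$-blocks of colour $j$ inside it and the vertices of $V_j$ that enter a block for the first time. Every edge has an endpoint in $U$. Represent each endpoint in $U$ by a point of $X$ in the corresponding block. The edges are then adapted, since $\cP_j^{n+1}\subset\cB_j$. The graph
\[
F_{n+1}=F_n\cup\textstyle\bigcup_jC_j
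\]
has the required components.

To see that it is acyclic, let $\Theta_n^X$ be the subforest of $\Theta_n$ formed by the classes that meet $X$. Its coloured vertices correspond to the $n$-blocks, and its components to the components of $F_n$ that meet $X$. Add to $\Theta_n^X$ all the trees formed by the $C_j$, with their new vertices. Contracting these trees gives exactly $\Theta_{n+1}^X$, because $\cE_{n+1}|X=\cE_n|X$. So the enlarged graph is a forest. Hence $\bigcup_jC_j$ is acyclic after the components of $F_n$ are contracted, and $F_{n+1}$ is a forest.

Finally let $F=\bigcup_nF_n$. Every vertex of $V$ eventually enters a block. Let $x,x'\in X$ be joined by a sequence of steps in the $\cP_i$. Replace each intermediate point by an $\cE_\infty$-equivalent point of $X$. For large $n$, consecutive points then lie in a common $n$-block. So $F$ has one component for each $\tS$-class.
\end{proof}

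\subsection{Aperiodic normal subrelations}

Let $T$ be a Borel forest on $X\sqcup V$ in which every edge and every component meets the set of points $X$. Let $\cS$ be the relation induced on $X$, and let $\cN$ be an aperiodic normal subrelation, with maps $\gamma_k$ as in definition~\ref{normal}. Let $G$ be a symmetric Borel set of pairs of vertices, each lying in one component of $T$ and having a member in $X$. Assume that:
\begin{itemize}
\item $G\cap X^2$ contains $\cN$ and generates $\cS$, and each vertex of $V$ occurs in a pair of $G$;
\item a pair stays in $G$ when a point of $X$ is replaced by an $\cN$-equivalent point.
\end{itemize}

\begin{theorem}\label{aper}
Under these assumptions, $G$ contains a Borel forest equivalent to $T$.
\end{theorem}

An $\cS$-invariant Borel set is \emph{settled} if the theorem holds over it. A countable union of settled sets is settled. In this subsection, \emph{null} and \emph{almost every} refer to all ergodic $\cN$-invariant probability measures at once, and $\mu$ denotes such a measure. If there is an invariant probability measure, the uniform ergodic decomposition theorem (see \cite{KM}) gives an $\cN$-invariant Borel map $x\mapsto e_x$ into the ergodic ones. It satisfies $e_x=\mu$ for $\mu$-almost every $x$, and every invariant probability measure is an average of the $e_x$.

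\begin{lemma}\label{null}
An $\cS$-invariant null set is settled.
\end{lemma}

\begin{proof}
We may suppose that $X$ is null. By Nadkarni's theorem \cite{Na,BK}, a relation with no invariant probability measure is compressible. Moreover, if a relation is compressible on a complete section, some Borel bijection with graph in the relation maps the whole space onto that section \cite[\S2]{DJK}.

For each edge of $T$, choose a $G$-path between its endpoints with interior vertices in $X$. Subdivide the edge by new copies of these vertices. We get a forest on $Z\sqcup V$, where $Z\supset X$, with a countable-to-one retraction $r:Z\to X$. The facts just recalled give a Borel bijection $f:Z\to X$ with $(f(z),r(z))\in\cN$. Transporting the subdivided forest by $f$ gives the result.
\end{proof}

\begin{lemma}\label{full}
Let $T'$ be a Borel forest equivalent to $T$, and let $A\subset X$ be Borel. Suppose that, for each $x\in A$, the component of $x$ in $T'\cap G$ meets every $\cN$-class in $[x]_\cS$. Then $[A]_\cS$ is settled.
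\end{lemma}

\begin{proof}
Work over $[A]_\cS$. Let $F$ be the union of these components. By lemma~\ref{root} we may assume that every edge $\{a,b\}$ outside $F$ has an endpoint $a$ on $F$. The vertex $b$ is $G$-related to all points of some $\cN$-class. Slide the endpoint $a$ along $F$ into that class.
\end{proof}

The second part of the next lemma is a variant of the construction of disjoint complete sections almost everywhere (compare \cite{Ma}).

\begin{lemma}\label{sparse}
For $j\in\mathbb N$, let $A_j\subset X$ be Borel, and let $\Pi_j$ be a Borel map assigning to each $x\in A_j$ a finite subset of $[x]_\cS$.
\begin{enumerate}
\item Each $A_j$ has a countable Borel partition such that, on each piece, the sets $\Pi_j(x)$ are pairwise disjoint and equal $\{\gamma_kx:k\in L\}$ for a fixed finite set $L$.
\item Let $\cM_j\subset\cN$ be an aperiodic relation on $A_j$. There are Borel sets $A_j'\subset A_j$, meeting almost every $\cM_j$-class, such that all the sets $\Pi_j(x)$, for $j\in\mathbb N$ and $x\in A_j'$, are pairwise disjoint.
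\end{enumerate}
\end{lemma}

\begin{proof}
1. First partition according to $L$. For fixed $L$, the graph joining $x$ to $x'$ when $\Pi_j(x)$ meets $\Pi_j(x')$ has bounded degree. Colour it.

2. Replace the $A_j$ by the pieces given by 1. Discard the points whose $\cM_j$-class meets their piece in a finite set; they form a null set. Let $j(m)$ take each value infinitely often, and write $\Pi^m=\Pi_{j(m)}$. We choose inductively complete sections $Y_m$ of $\cM_{j(m)}$, and Borel maps $w_m:A_{j(m)}\to Y_m$ with graph in $\cM_{j(m)}$, so that for all $l<m$ and all $\mu$,
\begin{equation}\label{small}
\mu\big\{x\in A_{j(l)}:\ \Pi^l(w_lx)\cap\Pi^m(y)\ne\emptyset\text{ for some }y\in Y_m\big\}\le2^{-m}.
\end{equation}

These sets lie in $\bigcup_{\psi\in\Psi}\psi^{-1}(Y_m)$, where $\Psi$ is a finite family of partial maps of the form $\gamma_{k'}^{-1}\gamma_kw_l$. Take markers $Y^0\supset Y^1\supset\cdots$ for $\cM_{j(m)}$. Let $n_\psi(x)$ be the least $n$ with $e_x(\psi^{-1}Y^n)\le2^{-m}/|\Psi|$. Let $n(y)$ be the largest $n_\psi(x)$ with $\psi\in\Psi$ and $\psi(x)\in[y]_\cN$, or $0$ if there is none. This number is finite: by normality, for each $\psi$ the points $x$ concerned lie in one $\cN$-class. It is also $\cN$-invariant, so $Y_m=\{y:y\in Y^{n(y)}\}$ is a complete section. For each $\mu$, the function $n_\psi$ equals a constant $n$ almost everywhere, and $\psi^{-1}(Y_m)\subset\psi^{-1}(Y^n)$ modulo $\mu$. This proves \eqref{small}.

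Let $Y_l'$ consist of the $x\in Y_l$ such that $\Pi^l(x)$ misses $\Pi^m(y)$ for all $m>l$ and $y\in Y_m$. By \eqref{small}, $\mu\{x:w_lx\notin Y_l'\}\le2^{-l}$. So the sets $A_j'=\bigcup_{j(l)=j}Y_l'$ work.
\end{proof}

\begin{proposition}\label{two}
Let $\Sigma$ be a Borel set of edges of $T$, and let $\cM$ consist of the pairs in $\cN$ whose geodesic avoids $\Sigma$. Let $U$ be the set of points whose $\cM$-class is infinite and whose $\cN$-class contains another infinite $\cM$-class. Then some settled set contains almost every point of $U$.
\end{proposition}

\begin{proof}
We first put an aperiodic subrelation of $\cN$ into the forest. Choose a Borel map $g:U\to U$ with $(x,gx)\in\cN\setminus\cM$. Apply lemma~\ref{sparse} to the sets of points of $X$ on the geodesics $[x,gx]$. We get $A\subset U$, meeting almost every $\cM$-class of $U$, on which these geodesics are edge-disjoint. After removing an $\cN$-invariant null set from $U$, we may assume that $A$ meets every $\cM$-class of $U$.

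Choose a Borel map $f:A\to A$ with $(fx,gx)\in\cM$. The geodesics $[x,fx]$ and $[x,gx]$ contain the same edges of $\Sigma$. Choose one of them, $\sigma(x)$; it lies on no other geodesic $[x',fx']$. By lemma~\ref{moves}(1), replacing each $\sigma(x)$ by $\{x,fx\}$ gives an equivalent forest $T'$. As $T'$ is acyclic, $f$ has no periodic point. So $f$ generates an aperiodic relation $\cM'\subset\cN$ on $A$, whose classes are connected in $T'\cap G$.

Next we join these classes to all the $\cN$-classes. Let $A_k=A\cap[\dom\gamma_k]_\cN$. For $x\in A_k$, choose a $G$-path in $X$ from $x$ to a point of $\gamma_k([x]_\cN)$, and let $L_k(x)$ be the finite subtree of $T'$ spanned by its vertices. Lemma~\ref{sparse} gives sets $A_k'\subset A_k$, meeting almost every $\cM'$-class of $A_k$, such that all the subtrees $L_k(x)$ with $x\in A_k'$ are edge-disjoint.

Rebuild each of these subtrees on the same vertices. First keep its edges that lie in $G$. Then add as many edges of the chosen path as possible without creating a cycle. Finally complete to a tree with old edges. By lemma~\ref{moves}(2) we obtain an equivalent forest $T''$. It contains $T'\cap G$, and the endpoints of each path used are connected in $T''\cap G$. So, for almost every $x\in A$, the component of $x$ in $T''\cap G$ meets every $\cN$-class in $[x]_\cS$. Lemma~\ref{full} concludes.
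\end{proof}

It remains to find suitable sets $\Sigma$. A \emph{half-tree} is one of the two sides of an edge in its component of $T$.

\begin{lemma}\label{half}
Let $A\subset X$ be Borel. For almost every $x\in[A]_\cN$, each half-tree containing infinitely many points of $[x]_\cN$ contains infinitely many points of $[x]_\cN\cap A$.
\end{lemma}

\begin{proof}
Off a null set, $\cN|A$ is aperiodic and has infinitely many disjoint complete sections. So it suffices to find one point. For $y\in[A]_\cN$ outside the subtree spanned by $[y]_\cN\cap A$, let $\sigma(y)$ be the last edge of the path from $y$ to that subtree. The pairs $(y,y')\in\cN$ with $\sigma(y)=\sigma(y')$ form a smooth relation, so almost all its classes are finite. If a half-tree misses $[x]_\cN\cap A$, the points of $[x]_\cN$ inside it lie in one such class.
\end{proof}

\begin{proof}[Proof of theorem~\ref{aper}]
By lemma~\ref{sparse}(1), we may assume that for each $k$ the geodesics $[x,\gamma_kx]$ are edge-disjoint. Let $X_0$ be a conull $\cN$-invariant Borel set on which lemma~\ref{half} holds for all the sets $\dom\gamma_k$. By lemma~\ref{null}, we may assume that $X_0$ meets every $\cS$-class.

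Let $c,c'\subset X_0$ be $\cN$-classes in one $\cS$-class, and let $\gamma_k$ send a point of $c$ into $c'$. A half-tree containing infinitely many points of $c$ contains infinitely many points of $c\cap\dom\gamma_k$. At most one of these leaves it under $\gamma_k$, so it contains infinitely many points of $c'$. Call such half-trees \emph{large}. Every edge has a large side. The \emph{core} consists of the edges with two large sides; in each component it is empty or connected. We split $X$ into three invariant Borel sets.

\smallskip
\emph{Case 1: the core is empty.} Orient each edge towards its large side. Each vertex has at most one outgoing edge. The vertices that have one are parametrised by these edges, so Borel choices can be made for them. If a component has a sink, it is unique. Each other vertex then chooses a $G$-neighbour that is closer to the sink in the graph $G$, which gives the required tree.

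On the components without a sink, the connectedness relation is generated by a countable-to-one Borel function on a standard Borel space. It is therefore hyperfinite \cite[\S8]{DJK}. Write it as an increasing union of finite relations $\mathcal F_n$, and choose increasing Borel spanning forests of the graphs $G\cap\mathcal F_n$. Their union is as required.

\smallskip
\emph{Case 2: the core is non-empty and has degree at most $2$.} Each vertex determines one or two incident edges, namely its core edges or its edge towards the core. So the vertices form a standard Borel space. A Borel graph of degree at most $2$ generates a hyperfinite relation, and hyperfiniteness passes from a complete section to the whole space \cite{JKL,KM}. We conclude as in case 1.

\smallskip
\emph{Case 3: the core has a vertex of degree at least $3$.} Where the core is finite, $\cS$ is smooth, and this part is null. Elsewhere take markers $\Sigma_0\supset\Sigma_1\supset\cdots$ in the set of core edges, each meeting every component. Let $\cN_n$ consist of the pairs in $\cN$ whose geodesic avoids $\Sigma_n$, so that $\cN=\bigcup_n\cN_n$. Let $U_n$ be the union of the infinite $\cN_n$-classes.

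We show that $\bigcup_nU_n$ is conull, by counting trifurcations as in \cite{BuK,Ad}. Otherwise, for some $\mu$, every $\cN_n$ is finite almost everywhere. Choose for each $x$ a \emph{tripod} in its component, that is, three core edges with a common endpoint. By lemma~\ref{sparse}(1), the tripods are edge-disjoint on a set $A$ with $\mu(A)>0$. As $\mu$ has no atom, there is a Borel set $A'$ with $0<\mu(A')<\mu(A)$. Let $A''$ consist of the $x\in A$ such that each of the three branches of the tripod of $x$ meets $A'\cap[x]_{\cN_n}$. By lemma~\ref{half}, $\mu(A'')>\mu(A')$ for large $n$.

Let $c$ be a finite $\cN_n$-class. The tripods of the points of $A''\cap c$ lie in the subtree spanned by $A'\cap c$. In a finite tree, the number of edge-disjoint tripods is at most $\sum_v\max(\deg v-2,0)$, which is at most the number of leaves. Hence $|A''\cap c|\le|A'\cap c|$. This gives $\mu(A'')\le\mu(A')$, a contradiction.

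Finally, by lemma~\ref{half}, for almost every $x\in U_n$ both sides of an edge of $\Sigma_n$ in the component of $x$ meet $U_n\cap[x]_\cN$. So $[x]_\cN$ contains two infinite $\cN_n$-classes. Proposition~\ref{two}, applied to each $\Sigma_n$, gives a conull settled set. Its complement is settled by lemma~\ref{null}.
\end{proof}

\section{Decompositions of relations}

We now deduce theorem~\ref{main} and its consequence for treeable relations, and then construct the group of theorem~\ref{inacc}.

\subsection{Subrelations of a free product}\label{s:sub}

As in Higgins's proof, we first present the subrelation as the restriction of a covering.

\begin{proof}[Proof of theorem~\ref{main}]
Let $Z$ be the quotient of $\cR$ obtained by identifying $(x,y)$ with $(x',y)$ when $(x,x')\in\cS$. This identification is smooth, so $Z$ is a standard Borel space. Write $[x,y]$ for its points, and put $p[x,y]=y$. Declare $[x,y]$ and $[x',y']$ to be $\tS$-equivalent when $(x,x')\in\cS$. Then $p$ maps each $\tS$-class bijectively onto an $\cR$-class.

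Let $\cP_i$, $\cB_i$ and $\cN$ consist of the pairs in $\tS$ that $p$ sends into $\cR_i$, $\theta^{-1}(\cG_i)$ and $\ker\theta$ respectively. Then $\tS=\fp_i\cP_i$, and $\cN$ is normal. Identifying $x\in X$ with $[x,x]$, we have $\tS|X=\cS$. We look for an adapted spanning forest, in the sense of \S\ref{s:amalgam}.

\smallskip
In case (b), class-surjectivity implies that $X$ meets every $\cN$-class. In particular the $\cB_i|X$ generate $\cS$. Apply lemma~\ref{root} to the Bass--Serre forest of $\tS$ with $U=X$, and remove the points of $Z\setminus X$. Theorem~\ref{aper}, applied to this forest, to $\cN|X$ and to the adapted pairs, gives an adapted spanning forest.

\smallskip
In case (a), the incidence graph of $(\cN;\cB_i)$ is a forest. By the generation hypothesis, the classes that meet $X$ form a subtree in each component. We enlarge $\cN$ and the $\cB_i$, without changing them on $X$, so that $X$ becomes a complete section of $\cN$.

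For an $\cN$-class $c$ that meets $X$, put $\rho(c)=c$. Otherwise, the path from $c$ to the subtree ends with an edge from an $\cN$-class $c'$ to a $\cB_j$-class $b$ that meets $X$. Take the least $k$ such that $\gamma_k$ sends a point of $c'$ into $b\cap X$, where $(\gamma_k)$ is as in definition~\ref{normal}. Let $\rho(c)$ be the $\cN$-class containing $\gamma_k(c')$. A $\cB_i$-class that meets $X$ is mapped into itself by $\rho$, and $\rho$ is constant on one that does not.

Choose a Borel retraction $r:Z\to X$ with $r(z)\in\rho([z]_\cN)$, and replace $\cN$ and $\cB_i$ by $r^{-1}\cN r$ and $r^{-1}\cB_ir$. We still have $\cP_i\subset\cB_i$, and $\cN$ is still normal. The new incidence graph is isomorphic to the union of the subtrees above. So theorem~\ref{fold} gives an adapted spanning forest.

\smallskip
In both cases, partition the edges between $X$ and $V_i$ into graphs of maps $\psi_k(x)=[x,\phi_k(x)]$, $k\in K(i)$, with $\phi_k\in[[\cR]]$. In case (a), let the identity of $X$ come first among these $\phi_k$. Now apply proposition~\ref{read}. For the restricted maps,
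\[
\psi_k^{-1}\cP_i\psi_k=\cS\cap\phi_k^{-1}\cR_i\phi_k .
\]
The partition statement of that proposition is the assertion about the sets $\phi_k(C)$. Two neighbours of a vertex of $V_i$ are $\cB_i$-equivalent. So these factors lie in $\cB_i$, and every edge of the treeing of $\cT$ lies in some $\cB_i$. Assign each edge to one such $i$, and let $\cT_i$ be generated by the edges assigned to $i$.
\end{proof}

\rem Suppose that $\theta$ is class-surjective on $\cS$, and that each $\cR_i\to\cG_i$ is class-surjective. Then every adapted edge between $X$ and $V$ can be represented by a pair in $\cN$. So the graphs of the $\phi_k$ may be taken in $\ker\theta$, as in Braun's theorem \cite{Br}.

\begin{corollary}\label{grushko}
Let $\cS$ be a treeable relation and $\cN$ a normal subrelation.
\begin{enumerate}
\item If $\cS=\fp_\cN\cB_i$, then $\cS$ has a treeing contained in $\bigcup_i\cB_i$.
\item If $\cN$ is aperiodic and $\Phi$ is any graphing of $\cS$, then $\cS$ has a treeing contained in $\cN\cup(\cN\circ\Phi\circ\cN)$.
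\end{enumerate}
\end{corollary}

\begin{proof}
1. Subdivide each edge of a treeing along a path in $\bigcup_i\cB_i$, as in the proof of lemma~\ref{null}, and colour each new edge by a corresponding index $i$. Pull $\cN$ and the $\cB_i$ back to the new vertex set $Z$, and let $\cP_i$ be generated by the edges of colour $i$. Theorem~\ref{fold} and proposition~\ref{read} give $\cS=\fp_i\cS_i$ with $\cS_i\subset\cB_i$. Each $\cS_i$ is treeable, being a subrelation of a treeable relation \cite{Ga,JKL}.

2. This is theorem~\ref{aper} with $V$ empty.
\end{proof}

\subsection{Relations with no decomposition into indecomposable factors}\label{s:inacc}

Here relations preserve a probability measure $\mu$, and null sets are ignored. Following \cite{AG}, $\cQ$ is \emph{freely indecomposable} if every decomposition $\cQ=\fp_j\cQ_j$ is inessential. This means that there are Borel sets $U_j$, whose $\cQ$-saturations partition the space, with $\cQ|U_j=\cQ_j|U_j$. Alvarez and Gaboriau prove this property for all free actions of non-amenable groups with vanishing first $\ell^2$-Betti number. These include the non-amenable direct products of two infinite groups.

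\begin{lemma}\label{fixed}
Let $\cQ$ be finite or freely indecomposable. Every $\cQ$-arboretum with quasi-free action on edges has an invariant Borel section of vertices.
\end{lemma}

\begin{proof}
The finite case is clear. Otherwise, pass to the associated Borel forest and attach each $x\in X$ as a leaf to a vertex of its component. Lemma~\ref{root} and proposition~\ref{read} decompose $\cQ$. Split the treeing of $\cT$ into countably many Borel matchings, so that $\cT$ becomes a free product of finite relations. Since the decomposition is inessential, it selects one class of one factor in each $\cQ$-class. That class is finite or is the set of neighbours of a specified vertex. In either case it determines a vertex.
\end{proof}

The group follows the pattern of Dunwoody's inaccessible group \cite{Du}, with finite groups chosen so that lemma~\ref{rigid} holds. For $n\ge1$, let $C_n=\langle z_n\rangle$ be cyclic of order $m_n=(n+1)^2$. Start with $H_1=\{1\}$. Given the finite group $H_n$, put $K_n=C_n\times H_n$. It acts faithfully by translations on $\Delta_n=C_n\sqcup H_n$; let $o\in\Delta_n$ be the identity of $C_n$. Thus $K_n$ is a subgroup of
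\[
L_n=C_{n+1}\wr\operatorname{Sym}(\Delta_n),
\]
which acts transitively on $C_{n+1}\times\Delta_n$ and permutes the \emph{rows} $C_{n+1}\times\{\delta\}$. Let $H_{n+1}$ be the stabiliser of $(1,o)$. The stabiliser of its row is $C_{n+1}\times H_{n+1}=K_{n+1}$, and $H_{n+1}$ is transitive outside this row. Hence
\begin{equation}\label{cosets}
K_n\cap K_{n+1}=H_n\subset H_{n+1},\qquad L_n\setminus K_{n+1}=H_{n+1}\,z_n\,H_{n+1}.
\end{equation}
In particular, $L_n$ is generated by $z_n$ and $H_{n+1}$.

Let $L=L_1\star_{K_2}L_2\star_{K_3}\cdots$ and $H=\bigcup_nH_n$. Embed the countable group $H$ in a finitely generated group $\Lambda_0$, and put
\[
\Lambda=\Lambda_0\times\mathbb F_2,\qquad\Gamma=L\star_H\Lambda .
\]
The group $\Gamma$ is generated by $\Lambda$ and $z_1$, so it is finitely generated. Write $L_{<n}$ and $L_{\ge n}$ for the subgroups generated by the corresponding $L_k$. For $n\ge2$,
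\[
\Gamma=L_{<n}\star_{K_n}\Gamma_n,\qquad\text{where }\Gamma_n=L_{\ge n}\star_H\Lambda .
\]
An element of $\bigcap_nL_{\ge n}$ lies in $L_{<n}\cap L_{\ge n}=K_n$ for all large $n$, hence in $H$ by \eqref{cosets}. Normal forms in $L\star_H\Lambda$ then give $\bigcap_n\Gamma_n=\Lambda$. Also $z_n\notin\Lambda$, since $z_n\in L_n\setminus K_{n+1}$ is not in $\Gamma_{n+1}$.

Fix a free measure preserving action of $\Gamma$ on $(X,\mu)$, with orbit relation $\cR$.

\begin{lemma}\label{rigid}
Let $\cR=\fp_{j\in J}\cQ_j$. Let $v$ be a $\Lambda$-invariant Borel map assigning to each $x$ a vertex in its component of the Bass--Serre forest. Then $\mu\{x:v(z_nx)\ne v(x)\}\to0$.
\end{lemma}

\begin{proof}
The edge space is $X\times J$. Give it the product $\nu$ of $\mu$ with counting measure. For a Borel set $W$ of edges, put
\[
d_W(g)=\mu\{x:\text{ the geodesic }[v(x),v(gx)]\text{ meets }W\}.
\]
This function is constant on each double coset $\Lambda g\Lambda$.

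Fix $n$ and $x$. Declare two points $gH_{n+1}$ and $g'H_{n+1}$ of $L_n/H_{n+1}=C_{n+1}\times\Delta_n$ equivalent if $[v(g^{-1}x),v(g'^{-1}x)]$ avoids $W$. By \eqref{cosets}, two distinct points are inequivalent with probability $d_W(z_n)$ if they lie in different rows, and $d_W(z_{n+1})$ if they lie in the same row. Take two rows, each of size $m=m_{n+1}$. Let $a_t$ and $b_t$ count their points in the equivalence class $t$. Then
\[
\Big(m^2-\sum_ta_t^2\Big)+\Big(m^2-\sum_tb_t^2\Big)\le2\Big(m^2-\sum_ta_tb_t\Big).
\]
Integrating over $x$ gives $m(m-1)\,d_W(z_{n+1})\le m^2d_W(z_n)$. Since $\prod_nm_n/(m_n-1)=2$, we obtain
\begin{equation}\label{bound}
d_W(z_n)\le2\,d_W(z_1)\qquad\text{for all $n$ and $W$.}
\end{equation}

Let $W_n$ be the set of first edges of the non-trivial geodesics $[v(x),v(z_nx)]$. As $z_n$ commutes with $H_n$, this geodesic depends only on the $H_n$-orbit of $x$. Hence $\nu(W_n)\le1/|H_n|$, which is summable. So the sets $W'_n=\bigcup_{k\ge n}W_k$ decrease to a null set. Geodesics are finite, so $d_{W_n'}(z_1)\to0$. By \eqref{bound},
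\[
\mu\{x:v(z_nx)\ne v(x)\}=d_{W_n'}(z_n)\le2\,d_{W_n'}(z_1)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{inacc}]
Suppose that $\cR$ has such a decomposition. Splitting the treeable factor into matchings, we get $\cR=\fp_j\cQ_j$ with each $\cQ_j$ finite or freely indecomposable. Let $\mathcal A$ be the $\cR$-arboretum whose fibre at $x$ is the component of $x$ in the Bass--Serre forest. The orbit relation of $\Lambda$ is freely indecomposable, so lemma~\ref{fixed} gives a $\Lambda$-invariant section $v$ of vertices of $\mathcal A$.

Let $Y_n$ be the Bass--Serre tree of $L_{<n}\star_{K_n}\Gamma_n$, and let $o_n$ be the vertex with stabiliser $\Gamma_n$. The diagonal action makes $X\times Y_n$ an $\cR$-arboretum. It is quasi-free on edges because $K_n$ is finite. By lemma~\ref{fixed}, each $\cQ_j$ has an invariant section of vertices in it. These sections, together with an arbitrary section for the uncoloured vertices, define an equivariant Borel map from the vertices of $\mathcal A$ to those of $X\times Y_n$. Composing with $v$ gives a Borel map $u$ from $X$ to the vertices of $Y_n$ such that
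\[
v(gx)=v(x)\ \Longrightarrow\ u(gx)=g\,u(x).
\]

The probability measure $u_*\mu$ is therefore $\Lambda$-invariant. Every vertex other than $o_n$ has a finite stabiliser in $\Lambda$, hence an infinite orbit. So $u=o_n$ almost everywhere. It follows that, almost everywhere, $v(gx)=v(x)$ implies $g\in\bigcap_n\Gamma_n=\Lambda$. As $z_n\notin\Lambda$ for every $n$, this contradicts lemma~\ref{rigid}.
\end{proof}

\end{document}
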